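\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Similarity of hyperbolic composition semigroups]{Similarity of hyperbolic composition semigroups on Hardy and Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{composition operators, semigroups, similarity, Koenigs domains}
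\subjclass[2020]{Primary 47B33; Secondary 47D06, 30D05}

\begin{abstract}
In this paper, we classify up to similarity the composition semigroups induced by hyperbolic semiflows, on all Hardy and weighted Bergman spaces and with no assumption on boundary behavior. The classification is the same on every space. A semiflow without repelling fixed points is determined by its semigroup up to conjugation. In general, the only further freedom is to cut the Koenigs domain along certain of its widest petals and to translate and permute the pieces. We give explicit families of non-conjugate semiflows with similar semigroups, and of non-similar semigroups whose generators have the same spectra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Two $C_0$-semigroups $(T_t)$ and $(\tilde T_t)$ are called \emph{similar} if there is a bounded invertible operator $U$ such that
$$UT_t=\tilde T_tU\qquad(t\geq0).$$
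This is the same as saying that their generators are similar. The spectrum, the essential spectrum and the point spectrum of the generator are the most familiar invariants of this relation.

We are concerned with semigroups of composition operators $C_{\varphi_t}f=f\circ\varphi_t$, where $(\varphi_t)$ is a semiflow of analytic self-maps of the unit disk $\D$. They are strongly continuous on the Hardy and weighted Bergman spaces \cite{BP,Sis}. If two semiflows are \emph{conjugate}, that is, $\tilde\varphi_t=\tau^{-1}\circ\varphi_t\circ\tau$ for an automorphism $\tau$ of $\D$, then $C_\tau$ is a similarity between their semigroups. The inverse problem asks how much of the semiflow can be recovered from the similarity class of its semigroup.

For hyperbolic semiflows the spectral invariants have received much attention. The eigenvalues of the generator were studied in \cite{Bet,KTZ}. Gao and Zhou \cite{GZ} found its spectrum and essential spectrum on Bergman spaces, also in the weighted case, for semiflows that are analytic at their self-contact points. Gallardo-Guti\'errez, Lindstr\"om and Mleczko \cite{GLM} showed that the spectrum on $H^p$ of every non-automorphic hyperbolic composition operator is a disk. These descriptions involve only the angular derivatives at the fixed points, so they retain very little of the semiflow.

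Less is known about similarity itself. Campbell-Wright \cite{CW} studied it for compact composition operators, and Cowen \cite{Cow} proved that a hyperbolic composition operator is similar to its unimodular multiples. Similarity to an isometry is treated in \cite{Bay}, and for semigroups in \cite{CP}. The work closest to ours is that of Gonz\'alez-Do\~na \cite{GD}. He describes operators commuting with the semigroup through their action on the eigenfunctions, under the geometric condition for completeness of eigenfunctions found in \cite{BGY}. To our knowledge, the similarity problem was open even for hyperbolic semiflows with rational generators.

This paper solves the problem for all hyperbolic semiflows. Theorem \ref{main} gives a necessary and sufficient condition in terms of the Euclidean geometry of the Koenigs domains. It has a rigid side and a flexible side. Without repelling fixed points, similarity forces conjugacy (Corollary \ref{rigid}). With them, parts of the boundary of the Koenigs domain can be moved independently without changing the similarity class (Corollary \ref{shear}).

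The eigenfunctions need not be complete, so we work with the functions $\log(h-\zeta)$, where $h$ is the Koenigs function. We show that a similarity acts as a convolution on each of finitely many pieces of the complement of the Koenigs domain, and then that it must move each piece by a translation. Several tools are borrowed from the classical theory of analytic functionals and hyperfunctions: Cauchy kernels with a Gaussian factor, P\'olya's estimate of a Laplace transform by a carrier, and Gaussian test functions as in the FBI transform.

The paper is organized as follows. Section \ref{sec2} fixes the notation and Section \ref{sec3} states the main results. Section \ref{sec4} contains growth estimates on Koenigs domains. In Section \ref{sec5} we study the kernels of a similarity, and in Section \ref{sec6} we construct similarities. The proofs of the main results are completed in Section \ref{sec7}. Section \ref{sec8} gives examples and questions.

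\section{Preliminaries}\label{sec2}

Throughout, $1\leq p<\infty$, $\alpha\geq-1$ and $q=(2+\alpha)/p$. For $\alpha>-1$, the space $A^p_\alpha$ consists of the analytic functions on $\D$ with
$$\|f\|^p=\frac{\alpha+1}{\pi}\int_\D|f(z)|^p(1-|z|^2)^\alpha\,\mathrm dV(z)<\infty,$$
and $A^p_{-1}$ is the Hardy space $H^p$. The \emph{height} of a complex number is its imaginary part. Strips and half-strips are horizontal unless we say otherwise.

We recall some facts from Chapter 9 of \cite{BCD}. A hyperbolic semiflow $(\varphi_t)$ has a univalent \emph{Koenigs function} $h$, unique up to an additive constant, with $h\circ\varphi_t=h+t$. The constant can be chosen so that the \emph{Koenigs domain} $\Omega=h(\D)$ satisfies
\begin{equation}\label{model}
\Omega+t\subset\Omega\quad(t\geq0),\qquad \bigcup_{t\geq0}(\Omega-t)=S:=\{0<\im w<L\}
\end{equation}
for some finite $L>0$. Every domain satisfying \eqref{model} arises in this way. Two semiflows are conjugate if and only if their Koenigs domains are translates of each other. We put
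$$K=\C\setminus\Omega,\qquad E=\{\im\zeta:\zeta\in K\}.$$
Objects attached to a second hyperbolic semiflow $(\tilde\varphi_t)$ carry a tilde.

A \emph{petal} is a maximal open strip $P\subset\Omega$. Petals correspond to the repelling fixed points of the semiflow, see Chapter 13 of \cite{BCD}. We write $|P|$ for the width of $P$ and $\eta_P$ for the height of its midline. If there are petals, then finitely many of them have the largest width, which we denote by $\beta$.

Let $\theta_P(t)$ be the length of the component of $\Omega\cap\{\re w=t\}$ that meets $P$. This function is nondecreasing, with limits $|P|$ at $-\infty$ and $L$ at $+\infty$. Set
$$I_P(x)=\left|\int_0^x\frac{\mathrm dt}{\theta_P(t)}\right|.$$

\begin{definition}
A petal $P$ is \emph{dominant} if, for every petal $Q$, the function $I_P-I_Q$ is bounded above on $(-\infty,0]$.
\end{definition}

Dominant petals have width $\beta$. If there is only one widest petal, it is dominant. If $\theta_P-\beta$ is integrable on $(-\infty,0]$ for every widest petal $P$, then all of them are dominant. It can also happen that two widest petals overtake each other infinitely often, so that neither is dominant.

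\begin{definition}
Let $P_1,\dots,P_m$ be the dominant petals, listed from bottom to top. They cut $K$ into closed sets $B_0,\dots,B_m$, also listed from bottom to top, which we call the \emph{blocks} of $\Omega$. If $m=0$, the only block is $B_0=K$. The blocks $B_0$ and $B_m$ are \emph{outer}, and the others are \emph{inner}.
\end{definition}

An outer block contains a half-plane. An inner block is nonempty, its heights lie in a compact subset of $(0,L)$, and its real parts are bounded above. Blocks need not be connected.

\section{Main results}\label{sec3}

\begin{theorem}\label{main}
Let $(\varphi_t)$ and $(\tilde\varphi_t)$ be hyperbolic semiflows with Koenigs domains $\Omega$ and $\tilde\Omega$. The following are equivalent.
\begin{enumerate}
\item[(i)] $(C_{\varphi_t})$ and $(C_{\tilde\varphi_t})$ are similar on $A^p_\alpha$ for some $1\leq p<\infty$ and $\alpha\geq-1$.
\item[(ii)] They are similar on $A^p_\alpha$ for all such $p$ and $\alpha$.
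\item[(iii)] Either $\tilde\Omega$ is a translate of $\Omega$, or the two domains have the same number $m\geq1$ of dominant petals and
\begin{enumerate}
\item[(a)] there are a permutation $\sigma$ of $\{0,\dots,m\}$ and $a_0,\dots,a_m\in\C$ such that $\tilde B_{\sigma(j)}=B_j+a_j$ for every $j$;
\item[(b)] $I_P-I_{\tilde P}$ is bounded on $(-\infty,0]$, where $P$ and $\tilde P$ are dominant petals of $\Omega$ and $\tilde\Omega$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
It is enough to assume that one of the two semiflows is hyperbolic. Indeed, $e^{\lambda h}\in A^p_\alpha$ for small $\lambda>0$, so its semigroup grows exponentially. For elliptic and parabolic semiflows the norms $\|C_{\varphi_t}\|\leq2^q(1-|\varphi_t(0)|)^{-q}$ grow subexponentially.
\end{remark}

We single out two cases. The first includes the affine semiflow $\varphi_t(z)=e^{-t}z+1-e^{-t}$.

\begin{corollary}\label{rigid}
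Suppose that the hyperbolic semiflow $(\varphi_t)$ has no repelling fixed point or, more generally, no dominant petal. Then $(C_{\tilde\varphi_t})$ is similar to $(C_{\varphi_t})$ on $A^p_\alpha$ if and only if $(\tilde\varphi_t)$ is conjugate to $(\varphi_t)$.
\end{corollary}

\begin{corollary}\label{shear}
Suppose that $\Omega$ has exactly one widest petal, and put
$$\Omega_a=\C\setminus\bigl(B_0\cup(B_1+a)\bigr)\qquad(a\in\R).$$
Then $(C_{\tilde\varphi_t})$ is similar to $(C_{\varphi_t})$ on $A^p_\alpha$ if and only if $\tilde\Omega$ is a translate of some $\Omega_a$. If $B_0$ or $B_1$ is a half-plane, this means that the semiflows are conjugate. Otherwise, for each $t>0$, the time-$t$ maps associated with the domains $\Omega_a$ are pairwise non-conjugate, although their composition operators are all similar.
\end{corollary}

These results are proved in Section \ref{sec7}.

\section{Growth estimates on Koenigs domains}\label{sec4}

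After a conjugation and a horizontal translation we may assume that $h(0)=w_*:=iL/2$. We transfer everything to $\Omega$. Thus
$$\X=\{F:F\circ h\in A^p_\alpha\},\qquad \|F\|=\|F\circ h\|,\qquad T_tF(w)=F(w+t).$$
We use the same formula for $\|F\|$ when $F$ is only a Borel function, taking the supremum over the circles $|z|=r$ if $\alpha=-1$.

Let $d_\Omega$ be the hyperbolic distance of curvature $-1$, and let $\delta(w)=\operatorname{dist}(w,K)$. The hyperbolic density lies between $1/(2\delta)$ and $2/\delta$. Put
$$\rho(w)=e^{-d_\Omega(w_*,w)}=\frac{1-|h^{-1}(w)|}{1+|h^{-1}(w)|},\qquad \rho^*(x)=\sup_{\re w=x}\rho(w),$$
where $\rho=0$ on $K$, and put $\rho_P(x)=\rho(x+i\eta_P)$ for a petal $P$. Comparison with the strips $S$ and $P$ shows that $\rho^*(x)\leq e^{-\pi|x|/L}$ and that $\log\rho_P$ is Lipschitz with constant $\pi/|P|$. Outside a neighborhood of its pole, any Green function $G$ of $\Omega$ is comparable to $\rho$. We call a positive function $M$ \emph{moderate} if $M(x+t)\leq Ce^{C|t|}M(x)$.

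The usual pointwise estimate in $A^p_\alpha$ and the Hardy--Stein identity read as follows. For $F$ analytic on $\Omega$,
\begin{gather}
|F(w)|+\delta(w)|F'(w)|\leq C\rho(w)^{-q}\|F\|,\label{point}\\
F\in\X\iff\int_\Omega\rho^{pq}\,\Delta|F|^p<\infty.\label{HS}
\end{gather}

By a \emph{channel} we mean a half-strip
$$\Pi=\{\re w<x_0,\ y<\im w<y'\},\qquad 0\leq y<y'\leq L,\quad x_0\leq-1,$$
whose corners $z=x_0+iy$ and $z'=x_0+iy'$ lie in $K$. Both horizontal sides then lie in $K$.

\begin{lemma}\label{slab}
Let $\Pi=S$ and $n\in\R$, or let $\Pi$ be a channel and $n\leq x_0-2$. Then
$$\bigl\|1_{\Pi\cap\{|\re w-n|\leq1\}}\bigr\|\leq C\sup\{\rho(w)^q:w\in\Pi,\ |\re w-n|\leq2\}.$$
\end{lemma}

\begin{proof}
Take a smooth $\phi\geq1_{[-1,1]}$ supported in $(-2,2)$. The function $u(w)=\phi(\re w-n)1_\Pi(w)$ is smooth on $\Omega$. Its Laplacian is bounded and supported in a set of area at most $4L$. If the support of $u$ comes within hyperbolic distance $1$ of $w_*$, the assertion follows from $\|1\|=1$. Otherwise, by Green's formula with pole $w_*$, the mean of $u\circ h$ on $|z|=r$ is
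$$\frac1{2\pi}\int_\Omega(G+\log r)^+\Delta u\,\mathrm dV,$$
and $G\leq C\rho$ on the support of $u$. This settles $\alpha=-1$. For $\alpha>-1$, integrate in $r$ and use $\int_0^1(G+\log r)^+(1-r)^\alpha\,\mathrm dr\leq CG^{2+\alpha}$.
\end{proof}

In particular, $e^{c|\re w|}$ has finite norm for $c<q\pi/L$.

\begin{lemma}\label{profile}
\begin{enumerate}
\item[(i)] For $x\geq0$ we have $\rho^*(x)\asymp\rho(x+iL/2)$, and $\rho^*(x')\leq Ce^{C|x-x'|}\rho^*(x)$ for all real $x'$. Moreover, $x^{-1}\log\rho^*(x)\to-\pi/L$ as $x\to+\infty$.
\item[(ii)] If there are no petals, then $\rho^*(x)=O(e^{\nu x})$ for every $\nu>0$.
\item[(iii)] If there are petals and $\Pi$ is a channel, then for some $\nu>\pi/\beta$,
$$\rho(w)\leq C\Bigl(e^{\nu\re w}+\sum_P\rho_P(\re w)\Bigr)\qquad(w\in\Pi),$$
where $P$ runs over the widest petals meeting $\Pi$. Moreover, $\rho^*\asymp\sum_{|P|=\beta}\rho_P$ on $\R$, and so $\rho^*$ is moderate.
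\end{enumerate}
\end{lemma}

\begin{proof}
We use the following comparison. Consider a half-strip in $\{|\re w|\geq1\}$ of width $\theta$ and middle height $y_0$. Let $\log M$ be Lipschitz with constant $\nu<\pi/\theta$. If $\rho(w)\leq CM(\re w)$ on the horizontal sides, then the same holds inside with another constant. Indeed, $G$ extended by zero is bounded and subharmonic there, and for each $x'$ it is majorized by a fixed multiple of the harmonic function
$$M(x')\cosh\nu(x-x')\cos\nu(y-y_0).$$

(i) Since $\Omega-x$ increases to $S$, the hyperbolic density at $x+iL/2$ tends to $\pi/L$. Apply the comparison, for large $x$, to the two halves of $S$ with $M(x)=\rho(x+iL/2)$ and $\nu=3\pi/(2L)$. The other assertions follow from the behavior of the density and from $\rho^*(x)\leq e^{-\pi|x|/L}$.

(ii) Here $E$ is dense, so a left half of $S$ splits into finitely many channels of width less than $\pi/\nu$. Take $M(x)=e^{\nu x}$.

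(iii) Let $E^*$ consist of $E$ and the heights $\eta_P$ of the widest petals. Every open interval of length $\beta$ meets $E^*$. By compactness, finitely many points of $E^*$ divide $[y,y']$ into intervals shorter than $\beta$. Consider the corresponding half-strips far to the left. If both sides lie in $K$, take $M(x)=e^{\nu x}$ with $\nu$ slightly larger than $\pi/\beta$. Otherwise take for $M$ the sum of the $\rho_P$ belonging to the sides that are midlines. This proves the estimate.

For $x\leq0$ the last assertion follows, since $\rho_P(x)\geq ce^{\pi x/\beta}$. For $x\geq0$ it follows from (i), since $d_\Omega(x+i\eta_P,x+iL/2)$ is nonincreasing in $x$.
\end{proof}

\begin{lemma}\label{ahlfors}
For every petal $P$ we have $\rho_P\asymp e^{-\pi I_P}$ on $\R$. Consequently, $P$ is dominant if and only if $\rho_P\asymp\rho^*$.
\end{lemma}

\begin{proof}
We must show that $d_\Omega(i\eta_P,x+i\eta_P)=\pi I_P(x)+O(1)$. Map the domain conformally onto a strip of width $\pi$ so that the ends of the midline of $P$ go to $\pm\infty$. By the Ahlfors distortion theorem \cite[Chapter 4]{Ahl}, the real parts of the images of the two points differ by at least $\pi I_P(x)-4\pi$. This gives the lower bound.

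Let $y_-(t)<y_+(t)$ be the heights of the ends of the cross-section defining $\theta_P(t)$. These functions are bounded and monotone. The graphs of $\bar y_\pm(t)=\int_{t-1}^ty_\pm$ bound a domain $\Omega_0$ with $P\subset\Omega_0\subset\Omega$. The functions $\bar y_\pm$ are Lipschitz, and both $(\bar y_\pm')^2$ and $|y_\pm-\bar y_\pm|$ are integrable on $\R$. For a domain between two Lipschitz graphs, Warschawski's inequality \cite{War} bounds the corresponding difference of real parts by
$$\pi\int\frac{\mathrm dt}{\bar y_+-\bar y_-}+C\int\frac{(\bar y_+')^2+(\bar y_-')^2}{\bar y_+-\bar y_-}\,\mathrm dt+C,$$
where the integrals are taken between the two abscissas and $C$ depends only on the Lipschitz constant. In our case this is at most $\pi I_P(x)+O(1)$. Each graph has harmonic measure at least $|P|/(2L)$ at the points of the midline, so their images stay at bounded hyperbolic distance from the central line. Since $d_\Omega\leq d_{\Omega_0}$, the upper bound follows. The last assertion now follows from Lemma \ref{profile}(iii).
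\end{proof}

\begin{lemma}\label{trace}
Let $J$ be a compact interval of heights of a dominant petal $P$. Then
$$\sum_{n\in\mathbb Z}\rho^*(n)^{pq}\sup\{|F(w)|^p:|\re w-n|\leq1,\ \im w\in J\}\leq C\|F\|^p\qquad(F\in\X).$$
\end{lemma}

\begin{proof}
Let the $n$-th supremum be attained at $h(z_n)$. Then $1-|z_n|\asymp\rho^*(n)\asymp e^{-\pi I_P(n)}$. Since $\theta_P\leq L$, the sum of $(1-|z_n|)^{2+\alpha}$ over the indices with $1-|z_n|\leq r$ is at most $Cr^{2+\alpha}$. So the measure with masses $(1-|z_n|)^{2+\alpha}$ at $z_n$ is a Carleson measure for $A^p_\alpha$, see \cite[Section 2.2]{CM}, with a constant independent of $F$.
\end{proof}

\section{Kernels of a similarity}\label{sec5}

In this section $U:\X\to\tilde\X$ is bounded and invertible, and $UT_t=T_tU$ for all $t\geq0$. Note that $U1$ is translation invariant, hence constant. We will use the fact that a pointwise convergent sequence which is bounded in $H^{2p}$ converges weakly in $A^p_\alpha$.

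Let $f$ be entire and bounded on strips. The function $(\zeta,w)\mapsto U[f(\cdot-\zeta)](w)$ is analytic, and it is unchanged when $t>0$ is added to both variables. Hence
\begin{equation}\label{entire}
U[f(\cdot-\zeta)](w)=f^U(w-\zeta)
\end{equation}
for an entire function $f^U$. Fixing $w$, we see that $f^U$ is bounded on strips.

\begin{lemma}\label{same}
We have $L=\tilde L$, and $\rho^*\asymp\tilde\rho^*$ on $[0,\infty)$. If one of the domains has a petal, so does the other, and $\rho^*\asymp\tilde\rho^*$ on $\R$.
\end{lemma}

\begin{proof}
Take $f(w)=e^{-w^2}$. Then $f^U\not\equiv0$, and \eqref{point} gives
$$|f^U(u)|\,\tilde\rho(x+u)^q\leq C\|f(\cdot-x)\|\qquad(x\in\R).$$
By Lemmas \ref{slab} and \ref{profile}, the right side is at most $C\rho^*(x)^q$ for $x\geq0$, and for all $x$ if $\Omega$ has a petal. If $\Omega$ has no petal, it decays faster than any exponential as $x\to-\infty$. Choose $u$ with $f^U(u)\neq0$, first of height $\tilde L/2$ and then on the midlines of the widest petals of $\tilde\Omega$. The assertions follow from Lemma \ref{profile} and symmetry.
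\end{proof}

For $\zeta\in K$, the principal branch $l_\zeta(w)=\log(w-\zeta)$ is analytic on $\Omega$ and has bounded imaginary part. By the M.~Riesz theorem, the functions $(l_\zeta-l_\zeta(w_*))\circ h$ are bounded in $H^{2p}$. So $\zeta\mapsto l_\zeta$ is a weakly continuous map from $K$ into $\X$. Moreover,
\begin{equation}\label{lognorm}
\|l_\zeta-l_\zeta(w_*)\|\leq\frac{C}{1+|\zeta|}\qquad\text{if }\re\zeta\leq0\text{ or }\zeta\notin S.
\end{equation}
Indeed, where $|w-w_*|\leq|\zeta-w_*|/2$ we have $|l_\zeta(w)-l_\zeta(w_*)|\leq2|w-w_*|/|\zeta-w_*|$. On the rest of $\Omega$ use the inequalities of H\"older and Chebyshev, noting that $h\in H^{2p}$.

\begin{lemma}\label{dense}
The functions $1$ and $l_\zeta$, $\zeta\in K$, span a dense subspace of $\X$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the closed span, which is also weakly closed. Choose a dense sequence $(\zeta_j)$ in $K$, and let $\Omega_n$ be $S$ with the half-lines $\zeta_j-[0,\infty)$, $j\leq n$, removed. Let $F$ be analytic on $\Omega_n$ and $O(e^{-\epsilon(\re w)^2})$. Cauchy's formula, with boundary values on both sides of the slits, gives
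$$\int_0^rT_tF\,\mathrm dt=\frac1{2\pi i}\int_{\partial\Omega_n}F(\zeta)(l_\zeta-l_{\zeta-r})\,\mathrm d\zeta\in\mathcal Y.$$
Divide by $r$ and let $r\to0$ to get $F\in\mathcal Y$. Every $F\in H^\infty(\Omega_n)$ is a bounded pointwise limit of the functions $Fe^{-\epsilon w^2}$, so $H^\infty(\Omega_n)\subset\mathcal Y$. By the Carath\'eodory kernel theorem, suitably normalized Riemann maps $\Omega_n\to\D$ converge to $h^{-1}$ on $\Omega$. Thus all powers of $h^{-1}$ lie in $\mathcal Y$, and polynomials are dense in $A^p_\alpha$.
\end{proof}

Call a domain $D$ a \emph{right domain} if $D+t\subset D$ for all $t\geq0$. A nonempty intersection of two right domains is connected. So analytic functions on two right domains that agree on some open set can be glued, and each has a unique maximal extension to a right domain.

Since $T_tl_\zeta=l_{\zeta-t}$, for each $y\in E$ the formula
$$\Phi_y(w-\zeta)=(Ul_\zeta)'(w)\qquad(w\in\tilde\Omega,\ \zeta\in K,\ \im\zeta=y)$$
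defines an analytic function on a right domain whose heights fill $(-y,L-y)$. We always take its maximal extension, and we call the functions $\Phi_y$ the \emph{kernels} of $U$. By \eqref{point},
\begin{equation}\label{kernelbound}
|\Phi_y(w-\zeta)|\leq C\tilde\rho(w)^{-q}\tilde\delta(w)^{-1}\|l_\zeta-l_\zeta(w_*)\|.
\end{equation}
The map $\zeta\mapsto l_\zeta$ is analytic off $\overline S$. As in \eqref{entire}, and by weak continuity at $y=0$, the kernels with $y\leq0$ are therefore one function $\Phi_-$. It is analytic in the upper half-plane, and
\begin{equation}\label{cauchy}
U[(\cdot-\zeta)^{-1}]=\Phi_-(\cdot-\zeta)\qquad(\im\zeta<0).
\end{equation}
By \eqref{lognorm} and \eqref{kernelbound}, $\Phi_-(u)=O(1/|u|)$ on $\{\im u\geq\epsilon\}$ for every $\epsilon>0$. Likewise the kernels with $y\geq L$ are one function $\Phi_+$, with the corresponding properties in the lower half-plane.

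Our aim is to show that $\Phi_y$ is constant along each block. The next lemma compares the kernels on the two sides of a channel.

\begin{lemma}\label{test}
Let $\Pi$ be a channel with corners $z,z'$ of heights $y<y'$, and let $w\in\tilde\Omega$. Let $g$ be analytic near $w-\overline\Pi$, with $g$ and $g'$ decaying exponentially there. Then, integrating along horizontal rays,
$$\left|\int_{w-z}^{\infty}g\Phi_y-\int_{w-z'}^{\infty}g\Phi_{y'}\right|\leq C\tilde\rho(w)^{-q}\Bigl(\|g(w-\cdot)1_\Pi\|+\max_{w-[z,z']}(|g|+|g'|)\Bigr),$$
where $C$ does not depend on $g$ or $w$.
\end{lemma}

\begin{proof}
Put $f(\zeta)=g(w-\zeta)$. Let $\gamma,\gamma'$ be the lower and upper sides of $\Pi$, oriented to the right, and set
$$F(u)=\Bigl(\int_\gamma-\int_{\gamma'}\Bigr)\frac{f(\zeta)}{u-\zeta}\,\mathrm d\zeta.$$
The first integral equals $-f(z)l_z+\int_\gamma f'(\zeta)l_\zeta\,\mathrm d\zeta$, and similarly for the second. So $F\in\X$. Applying $U$ and integrating by parts again, we find that $UF(w)$ is the difference to be estimated. On the other hand, by Cauchy's formula,
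$$F(u)=-2\pi i f(u)1_\Pi(u)-\int_z^{z'}\frac{f(\zeta)}{u-\zeta}\,\mathrm d\zeta.$$
Subtracting from $f$ its value at the point of $[z,z']$ nearest to $u$, we bound the last integral by
$$C\bigl(1+|l_z(u)|+|l_{z'}(u)|\bigr)\max_{[z,z']}(|f|+|f'|).$$
Now use \eqref{point}.
\end{proof}

From now on we write $\kappa(u)=e^{-u^2}/u$.

\begin{proposition}\label{withpetals}
Suppose that the domains have petals, and put $\nu_0=q\pi/\tilde\beta$. If $y<y'$ are heights of points of the same block of $\Omega$, then $\Phi_y=\Phi_{y'}$. Moreover, if $\eta$ is the height of a point in a dominant petal of $\tilde\Omega$, this function is analytic and $O(e^{\nu_0|\re u|})$ on the strip
$$\Sigma=\{\eta-y'\leq\im u\leq\eta-y\}.$$
\end{proposition}

\begin{proof}
Heights outside $(0,L)$ are linked by $\Phi_\pm$. Inserting finitely many intermediate heights, we may assume that $y,y'$ bound a channel $\Pi$ that meets at most one widest petal, and that this petal is not dominant. By Lemmas \ref{profile}(iii) and \ref{ahlfors}, there are a moderate function $M$ and $x_n\to-\infty$ such that
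$$\rho(w)\leq M(\re w)\ \text{ on }\Pi,\qquad M(x_n)/\rho^*(x_n)\to0.$$
By Lemma \ref{same}, after passing to a subsequence there is a widest petal $\tilde P$ with $\tilde\rho_{\tilde P}(x_n)\asymp\rho^*(x_n)$. Every dominant petal of $\tilde\Omega$ has this property. Let $\eta$ be a height in $\tilde P$.

Apply Lemma \ref{test} with $w=x_n+i\eta$ and $g(v)=\kappa(v-u)$, where $u\notin\Sigma$ is fixed. By Lemma \ref{slab}, its right side is at most
$$C\rho^*(x_n)^{-q}\bigl(M(x_n)^q+e^{-x_n^2/4}\bigr),$$
which tends to $0$. By \eqref{kernelbound}, the kernels $\Phi_y$ and $\Phi_{y'}$ are $O(e^{\nu_0|\re v|})$ near the upper and the lower edge of $\Sigma$, respectively. It follows that
$$\Theta(u)=\frac1{2\pi i}\int_{\im v=\eta-y'}\Phi_{y'}(v)\kappa(v-u)\,\mathrm dv-\frac1{2\pi i}\int_{\im v=\eta-y}\Phi_y(v)\kappa(v-u)\,\mathrm dv$$
vanishes outside $\Sigma$. By the jump formula for Cauchy integrals, the restriction of $\Theta$ to the interior of $\Sigma$ continues both $\Phi_y$ and $\Phi_{y'}$. Moving the two lines slightly outward, we obtain $\Theta=O(e^{\nu_0|\re u|})$ on $\Sigma$.
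\end{proof}

Without petals the weight $\rho^*$ is not moderate, and we need test functions that concentrate.

\begin{proposition}\label{nopetals}
Suppose that the domains have no petals. Then all the kernels of $U$ coincide, and so do all the kernels of $U^{-1}$.
\end{proposition}

\begin{proof}
Call $J=[y_1,y_2]\subset[0,L]$ \emph{good} for $\Omega$ if $y_1,y_2\in E$, $y_1<L/2<y_2$, and $\Omega\supset(R,\infty)\times(y_1,y_2)$ for some $R$. Since $E$ is dense, every compact subset of $(0,L)$ lies in a good interval. The union of two good intervals is good. For $s>0$ put
$$b_J(s)=\sup\{\rho(w)e^{-s\re w}:\re w\leq0,\ \im w\in J\}.$$
By Lemma \ref{profile}(ii), $1\leq b_J(s)<\infty$. Consider the following condition.
\begin{itemize}
\item[$(*)$] For every $J$ good for $\Omega$, there are $\tilde J$ good for $\tilde\Omega$ and $C$ such that $b_J(s)\leq e^{Cs}\tilde b_{\tilde J}(s)$ for arbitrarily large $s$.
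\end{itemize}
If $(*)$ fails for some $J$, then for every $\tilde J$ we have $\tilde b_{\tilde J}(s)\leq b_J(s)$ for all large $s$, so $(*)$ holds with the domains interchanged. By symmetry we may therefore assume $(*)$.

\smallskip
\noindent\emph{Step 1. If $J$ is good, $y,y'\in E\cap J$ and $0<y'-y<L$, then $\Phi_y=\Phi_{y'}$.}

Fix a channel $\Pi$ with corners $z=x_0+iy$ and $z'=x_0+iy'$, and fix $\eta\in(-y,L-y')$. Enlarge the interval $\tilde J$ given by $(*)$ so that $\eta+y$ and $\eta+y'$ are interior to it. Let $s\to\infty$ through the values given by $(*)$.

We first choose a point $w_s$ at which to test. Take $x_1\leq0$ such that the horizontal sides of $(-\infty,x_1]\times\tilde J$ lie in $\tilde K$. If $\tilde b_{\tilde J}(s)\leq e^{-sx_1}$, put $w_s=w_*$. Otherwise the supremum $\tilde b_{\tilde J}(s)$ is attained at an interior point $w_s$ of this half-strip. At that point $|\nabla\log\tilde\rho|=s$. As $|\nabla\log\tilde\rho|$ is the hyperbolic density, $\tilde\delta(w_s)\geq1/(2s)$.

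In both cases, for large $s$, the point $w_s$ is at distance at least $1/(2s)$ from $\tilde K$, and its height is at distance at least $1/(2s)$ from $\partial\tilde J$. Writing $x_s=\re w_s\leq0$, we also have
\begin{equation}\label{ws}
\tilde\rho(w_s)\geq e^{sx_s},\qquad \rho(w)\leq e^{Cs}e^{s(\re w-x_s)}\tilde\rho(w_s)\quad(w\in\Pi).
\end{equation}

Choose $R>0$ with $(R-1,\infty)\times\operatorname{int}\tilde J\subset\tilde\Omega$. Let $Z_s$ be the union of the ray $w_s+[0,\infty)$ and the half-strip
$$\{\re w\geq R,\ \im w\in\tilde J,\ \operatorname{dist}(\im w,\partial\tilde J)\geq1/(2s)\}.$$
On $Z_s$ we have $\tilde\delta\geq1/(2s)$. Integrating the hyperbolic density from $R+iL/2$ gives $\tilde\rho(w)\geq e^{-Cs(1+|\re w|)}$ on $Z_s$. Hence, by \eqref{kernelbound},
\begin{equation}\label{crude}
|\Phi_y(v)|\leq e^{Cs(1+|\re v|)}\qquad(v\in Z_s-z),
\end{equation}
and the same holds for $\Phi_{y'}$ on $Z_s-z'$.

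Apply Lemma \ref{test} with $w=w_s$ and
$$g(v)=e^{-s(v-v_0)^2},\qquad v_0=\xi+i\eta,$$
where $\xi$ is large and fixed. The constants $C$ below do not depend on $s$ or $\xi$. At all points $v$ that occur,
$$|g(v)|+|g'(v)|\leq e^{Cs-s(\xi-\re v)^2/2}.$$

We claim that the right side in Lemma \ref{test} is $O(e^{-s})$. By \eqref{ws}, the vertical side of $\Pi$ and the part of $\Pi$ where $\re w\geq x_0-3$ contribute at most
$$\exp\bigl(Cs+qs|x_s|-s(\xi+x_0-3+|x_s|)^2/2\bigr).$$
Cover the rest of $\Pi$ by vertical slabs of width $2$ centered at $x_s-\xi+j$, with $j\in\mathbb Z$. By Lemma \ref{slab} and \eqref{ws}, they contribute at most
$$\sum_{j\in\mathbb Z}e^{Cs-sj^2/4}e^{qs(j-\xi)}\leq e^{(C'-q\xi)s}.$$
Both bounds are $O(e^{-s})$ once $\xi$ is large, which proves the claim.

On the left side in Lemma \ref{test}, move the parts of the two rays where $\re v\geq R-x_0$ to the height $\eta$. This is permitted by \eqref{crude}. The two vertical connecting segments, and the parts where $\re v\leq R-x_0$, contribute $O(e^{-s})$ for large $\xi$, again by \eqref{crude}. Therefore
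$$\int_{R-x_0}^\infty e^{-s(t-\xi)^2}(\Phi_y-\Phi_{y'})(t+i\eta)\,\mathrm dt=O(e^{-s}).$$
The function $\Phi_y-\Phi_{y'}$ is bounded and continuous on this fixed ray. Multiplying by $\sqrt{s/\pi}$ and letting $s\to\infty$, we get $\Phi_y(v_0)=\Phi_{y'}(v_0)$ for all large $\xi$. Hence $\Phi_y=\Phi_{y'}$.

\smallskip
\noindent\emph{Step 2. All the kernels of $U$ coincide.}

By Step 1, the kernels with $0<y<L$ are one function $\Phi$, whose domain contains points of every height in $(-L,L)$. If $L$ belongs to a good interval, Step 1 also gives $\Phi_L=\Phi$. If not, $K$ contains points with heights $y_n\uparrow L$ and positive real parts. Then $iy_n\in K$ and $l_{iy_n}\to l_{iL}$ weakly. So $\Phi(w-iy_n)\to\Phi_L(w-iL)$ for $w\in\tilde\Omega$, and again $\Phi_L=\Phi$. In the same way $\Phi_0=\Phi$.

\smallskip
\noindent\emph{Step 3. The function $\Phi$ is not entire.}

Put $f(u)=(e^{-u^2}-1)/u$. By \eqref{entire} and \eqref{cauchy}, $U[\kappa(\cdot-\zeta)]=(\Phi+f^U)(\cdot-\zeta)$ for $\im\zeta<0$. Take $\zeta=x-i\epsilon$ with $\epsilon>0$ small, evaluate at $w=x+t+i\epsilon$, and let $x\to+\infty$. By Lemmas \ref{slab} and \ref{profile}(i),
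$$\|\kappa(\cdot-\zeta)\|\leq C\epsilon^{-1}\rho^*(x)^q.$$
Also,
$$d_{\tilde\Omega}(w,x+iL/2)\to d_S(t+i\epsilon,iL/2)\leq C(1+|t|)+\log(1/\epsilon).$$
Together with Lemma \ref{same} and \eqref{point}, this yields
$$|\Phi(u)|\leq C|\im u|^{-1-q}e^{C|\re u|}$$
for small positive $\im u$. The same argument applies for small negative $\im u$.

Suppose that $\Phi$ is entire. Fix an integer $N\geq1+q$ and a small $r>0$. On the circle $|u-t|=r$ we have $|(u-t)^2-r^2|=2r|\im u|$. The maximum principle for $\Phi(u)((u-t)^2-r^2)^N$ then shows that $\Phi(u)=O(e^{C|\re u|})$ near the real axis, and hence on every strip. Now write
$$e^{-w^2}=\frac1{2\pi i}\Bigl(\int_{\im\zeta=L+1}-\int_{\im\zeta=-1}\Bigr)\frac{e^{-\zeta^2}}{w-\zeta}\,\mathrm d\zeta.$$
Applying $U$ replaces $(w-\zeta)^{-1}$ by $\Phi(w-\zeta)$, and the result is zero by Cauchy's theorem. This contradicts the injectivity of $U$.

\smallskip
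\noindent\emph{Step 4. All the kernels of $U^{-1}$ coincide.}

By Step 3, some $a$, necessarily real, is outside the domain of $\Phi$. Since that domain contains $\tilde\Omega-K$, we have $K+a\subset\tilde K$, that is, $\tilde\Omega\subset\Omega+a$. Hence $\tilde\rho(w)\leq C\rho(w-a)$, and every interval good for $\tilde\Omega$ lies in one that is good for $\Omega$. So $(*)$ also holds with the domains interchanged, and Steps 1 and 2 apply to $U^{-1}$.
\end{proof}

By the last two propositions, each block $B$ of $\Omega$ has a single kernel $\Phi_B$.

\begin{corollary}\label{carrier}
If $a$ is not in the domain of $\Phi_B$, then $B+a$ is contained in one block of $\tilde\Omega$.
\end{corollary}

\begin{proof}
The domain contains $\tilde\Omega-B$, so $B+a\subset\tilde K$. If $B+a$ had points on both sides of a dominant petal, then $a$ would lie in one of the strips $\Sigma$ of Proposition \ref{withpetals}.
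\end{proof}

\section{Construction of similarities}\label{sec6}

\begin{proposition}\label{construct}
Suppose that $\Omega$ and $\tilde\Omega$ have $m\geq1$ dominant petals each, and that conditions \textup{(a)} and \textup{(b)} of Theorem \ref{main} hold. Then there is a bounded invertible $U:\X\to\tilde\X$ with $UT_t=T_tU$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Since $I_P(x)/|x|\to1/|P|$ as $x\to-\infty$, condition (b) gives $\beta=\tilde\beta$. Let $\Sigma_j$ be the smallest closed strip or half-plane containing $B_j$. These sets and the dominant petals tile the plane. Clearly $\sigma$ fixes $0$ and $m$, and $a_0$ is real. Adding up widths, we see that $a_m$ is real and $L=\tilde L$.

For large $t$, the cross-section defining $\theta_P(t)$ runs from $B_0$ to $B_m$, and the heights of its ends are bounded monotone functions of $t$. In $\tilde\Omega$ these two functions are only shifted, so $\theta_P-\theta_{\tilde P}$ is integrable on $[0,\infty)$. With (b) and Lemma \ref{ahlfors} we obtain $\rho^*\asymp\tilde\rho^*$ on $\R$.

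Call a function \emph{tame} on the closed strip with heights $J$ if the sum in Lemma \ref{trace} is finite for it. Let $\E$ be the space of entire functions that are tame on every strip. By Lemma \ref{slab}, $\E\subset\X$ and $\E\subset\tilde\X$. Since $\rho^*$ is moderate, tame functions grow at most exponentially, and tameness is preserved by convolution with a kernel that decays faster than every exponential.

\smallskip
\noindent\emph{Step 1. Separating the blocks.}

Let $\gamma_j$ be the midline of $P_j$, oriented to the right. The midlines cut $\Omega$ into open sets $D_0,\dots,D_m$, where $D_j$ is adjacent to $B_j$. For $F\in\X$ put
$$\mathcal C_jF(w)=\frac1{2\pi i}\int_{\gamma_j}F(\zeta)\kappa(\zeta-w)\,\mathrm d\zeta,\qquad \mathcal C_0=\mathcal C_{m+1}=0,$$
and
$$F_j=F1_{D_j}+\mathcal C_{j+1}F-\mathcal C_jF\qquad(0\leq j\leq m).$$
By the jump formula, $F_j$ extends analytically to $\C\setminus B_j$. We have $F=\sum_jF_j$, and the maps $F\mapsto F_j$ commute with $T_t$.

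By Lemma \ref{trace}, $\mathcal C_jF$ is tame on every strip; for $w$ near $\gamma_j$, move the contour within $P_j$. Hence $F_j\in\X$ by Lemma \ref{slab}, and $F_j$ is tame on every closed strip disjoint from $\Sigma_j$.

\smallskip
\noindent\emph{Step 2. Moving the blocks.}

Put $H_j=F_j(\cdot-a_j)$. We claim that $H_j\in\tilde\X$. Note that $D_j+a_j=\tilde D_{\sigma(j)}$. Take Green functions $G$ and $\tilde G$ of the two domains, with poles off the closures of these sets. Then $G$ and $\tilde G(\cdot+a_j)$ are bounded and harmonic on $D_j$, and they vanish on $\partial D_j\cap B_j$. On the bounding midlines they are comparable, because those petals are dominant and $\rho^*\asymp\tilde\rho^*$ is moderate. By the maximum principle,
$$\tilde\rho(w+a_j)\asymp\rho(w)\qquad(w\in D_j).$$
By \eqref{HS} for $F_j$, the integral of $\tilde\rho^{pq}\Delta|H_j|^p$ over $\tilde D_{\sigma(j)}$ is finite. The rest of $\tilde\Omega$ lies in the interior of strips on which $H_j$ is analytic and tame. The mass of $\Delta|H_j|^p$ on a rectangle is bounded by a multiple of the supremum of $|H_j|^p$ on a slightly larger one, so the remaining integral is finite too. Thus $H_j\in\tilde\X$ by \eqref{HS}. By the closed graph theorem,
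$$U_0F=\sum_{j=0}^mF_j(\cdot-a_j)$$
defines a bounded operator $\X\to\tilde\X$. It commutes with translations.

\smallskip
\noindent\emph{Step 3. Correcting the action on $\E$.}

If $F\in\E$, Cauchy's theorem gives $F_j=0$ for the inner blocks, and
$$F_0(w)=\frac1{2\pi i}\int_{\im u=-1}F(w+u)\kappa(u)\,\mathrm du,\qquad F_m=F-F_0.$$
So on $\E$ the operator $U_0$ has the form $F\mapsto\int F(\cdot+u)\,\mathrm d\mu(u)$, where $\mu$ is a measure on a strip that integrates every $e^{c|u|}$. Its \emph{symbol} $\int e^{\lambda u}\,\mathrm d\mu(u)$ is
$$\mu_0(\lambda)=e^{-a_0\lambda}\chi(\lambda)+e^{-a_m\lambda}(1-\chi(\lambda)),\qquad \chi(\lambda)=\frac1{2\pi i}\int_{\im u=-1}e^{\lambda u}\kappa(u)\,\mathrm du.$$
This symbol may have zeros, so we replace it by
$$\mu_1(\lambda)=\exp\bigl(-a_0\lambda\chi(\lambda)-a_m\lambda(1-\chi(\lambda))\bigr).$$

We have $\chi'(\lambda)=e^{\lambda^2/4}/(2i\sqrt\pi)$, and $\chi\to0$ as $\im\lambda\to-\infty$. Hence, on each vertical strip, $\chi$ is $O(e^{-(\im\lambda)^2/4})$ for $\im\lambda\leq0$, and so is $1-\chi$ for $\im\lambda\geq0$. Since $a_0$ and $a_m$ are real, the entire function $\mu_1-\mu_0$ has Gaussian decay on vertical strips. Consequently
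$$\psi(u)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}(\mu_1-\mu_0)(\lambda)e^{\lambda u}\,\mathrm d\lambda$$
is entire and independent of $c$, and it decays faster than every exponential on each horizontal strip. Put
$$U_1F(w)=\int_{\gamma_1}F(\zeta)\psi(w-\zeta)\,\mathrm d\zeta,\qquad U=U_0+U_1.$$
By Lemma \ref{trace}, $U_1$ maps $\X$ into $\E$ and is bounded into $\tilde\X$. The operator $U$ commutes with translations, and on $\E$ it has symbol $\mu_1$.

\smallskip
\noindent\emph{Step 4. Invertibility.}

Construct $\tilde U=\tilde U_0+\tilde U_1:\tilde\X\to\X$ in the same way from the inverse rearrangement. Its symbol is $1/\mu_1$. So on $\E$ the operator $\tilde UU$ is given by a measure $\mu$ as above with symbol $1$. For $F\in\E$, the function $Fe^{-\epsilon u^2}$ is a Fourier integral of the exponentials $e^{i\tau u}$, with a density that decays faster than every exponential. Hence $\int Fe^{-\epsilon u^2}\,\mathrm d\mu=F(0)$. Letting $\epsilon\to0$ and translating $F$, we get $\tilde UU=\mathrm{Id}$ on $\E$.

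Now let $F\in\X$, and decompose each $H_j$ in $\tilde\Omega$ as in Step 1. If $k\neq\sigma(j)$, then $H_j$ is analytic across $\tilde B_k$, and it is tame on every closed strip disjoint from $\tilde\Sigma_{\sigma(j)}$. So the piece $(H_j)_k$ lies in $\E$. It follows that $(H_j)_{\sigma(j)}-H_j\in\E$, and hence $\tilde U_0U_0F-F\in\E$. The other terms of $\tilde UUF$ also lie in $\E$.

Thus $N=\tilde UU-\mathrm{Id}$ maps $\X$ into $\E$ and vanishes on $\E$. So $N^2=0$, and $\tilde UU$ is invertible. By symmetry $U\tilde U$ is invertible, and therefore so is $U$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec7}

Let $U$ be a similarity as in Section \ref{sec5}. We treat the outer and the inner blocks in two claims.

\begin{claim}\label{outer}
The lowest block of $\tilde\Omega$ is a translate of the lowest block of $\Omega$. The same holds for the highest blocks.
\end{claim}

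\begin{proof}
By symmetry we consider only $B_0$ and $\tilde B_0$. Let $\Phi$ and $\Psi$ be the corresponding kernels of $U$ and $U^{-1}$. A lowest block is either the closed lower half-plane, or it contains a point of $S$. If both blocks are half-planes, there is nothing to prove.

\smallskip
\noindent\emph{Case I: exactly one of them is a half-plane.} Say it is $\tilde B_0$, and take $z_0\in B_0\cap S$. Then $\{0<\im w<\tilde\beta\}$ is a dominant petal. Apply Proposition \ref{withpetals} with $y=-1$, $y'=\im z_0$ and $\eta<y'$. We find $r>0$ such that $\Phi$ is analytic and $O(e^{\nu_0|\re u|})$ on $\{-r\leq\im u\leq1\}$. Also, $\Phi$ is bounded on $\{\im u\geq\epsilon\}$ for each $\epsilon>0$. Majorizing $\log|\Phi|$ by its Poisson integral in the strip $\{-r<\im u<\epsilon\}$, we get
$$|\Phi(u)|\leq C_\epsilon e^{(2\epsilon\nu_0/r)|\re u|}\qquad(\im u\geq-\epsilon).$$
For small $\epsilon$ the right side has finite norm. So $\zeta\mapsto U^{-1}[\Phi(\cdot-\zeta)]$ is an analytic $\X$-valued function on $\{\im\zeta<\epsilon\}$. By \eqref{cauchy} it equals $(\cdot-\zeta)^{-1}$ for $\im\zeta<0$. Evaluate it at a point $w\in\Omega$ of height less than $\epsilon$. We find that $(w-\zeta)^{-1}$ is analytic at $\zeta=w$, which is absurd. So this case does not occur.

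\smallskip
\noindent\emph{Case II: neither is a half-plane.} Put
$$a=\sup\{t\in\R:B_0+t\subset\tilde B_0\},\qquad b=\sup\{t\in\R:\tilde B_0+t\subset B_0\}.$$
Both numbers lie in $[-\infty,\infty)$. By Corollary \ref{carrier}, $\Phi$ is analytic near $(a,\infty)$ and $\Psi$ is analytic near $(b,\infty)$. Using \eqref{lognorm} and \eqref{kernelbound} with a point of the block that lies in $S$, we see that both kernels are $O(1/|u|)$ on a right half-strip around the real axis. They are also $O(1/|u|)$ on each half-plane $\{\im u\geq\epsilon\}$.

For $\im\zeta=-2\epsilon$, Cauchy's formula gives
$$\Phi(\cdot-\zeta)=-\frac1{2\pi i}\int_{\im\xi=-\epsilon}\Phi(\xi-\zeta)(\cdot-\xi)^{-1}\,\mathrm d\xi.$$
The integral converges in $\tilde\X$, because $|w-\xi|^{-1}\leq C(1+|w|)/(1+|\xi|)$. Applying $U^{-1}$ and \eqref{cauchy}, we obtain
\begin{equation}\label{conv}
\frac1u=-\frac1{2\pi i}\int_{\im v=\epsilon}\Phi(v)\Psi(u-v)\,\mathrm dv\qquad(\im u>\epsilon).
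\end{equation}

Suppose that $a+b<0$, and choose $c$ with $a<c<-b$. For small $\epsilon$, the kernels $\Phi$ and $\Psi$ are analytic and $O(1/(1+|v|))$ on the quadrants
$$\{\re v\geq c-3\epsilon,\ \im v\geq-3\epsilon\}\quad\text{and}\quad\{\re v\geq-c-3\epsilon,\ \im v\geq-3\epsilon\},$$
respectively. In \eqref{conv}, move the part of the contour to the right of $c+i\epsilon$ down to the height $-\epsilon$, adding a vertical segment. The new integral is analytic in $\{|\re u|<\epsilon,\ \im u>-\epsilon/2\}$. Indeed, for such $u$, the point $u-v$ lies in the second quadrant above when $\re v\leq c$, and it has height greater than $\epsilon/2$ when $\im v=-\epsilon$. Thus $1/u$ is analytic at $0$, a contradiction.

Hence $a+b\geq0$. Both suprema are then finite and attained, so
$$B_0+a+b\subset\tilde B_0+b\subset B_0.$$
If $a+b>0$, iterating this inclusion on a point of $B_0\cap S$ contradicts \eqref{model}. So $a+b=0$ and $\tilde B_0=B_0+a$.
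\end{proof}

\begin{claim}\label{inner}
There is a bijection between the inner blocks of $\Omega$ and those of $\tilde\Omega$ under which corresponding blocks are translates.
\end{claim}

\begin{proof}
We may assume that there are petals. For an inner block $B_j$, let $\Gamma_j$ be the positively oriented boundary of a left half-strip that contains $B_j$ and is bounded by the midlines of $P_j$ and $P_{j+1}$. For large $s>0$, by \eqref{point},
$$\Lambda_j(F)=\frac1{2\pi i}\int_{\Gamma_j}e^{sw}F'(w)\,\mathrm dw$$
is a bounded functional on $\X$. It does not depend on the position of the vertical side. We have $\Lambda_j(l_\zeta)=e^{s\zeta}$ for $\zeta\in B_j$, and $\Lambda_j(l_\zeta)=0$ for all other $\zeta\in K$. In particular the $\Lambda_j$ are linearly independent.

Let $\tilde B_k$ be an inner block of $\tilde\Omega$, and let $\zeta$ belong to a block $B_j$ of $\Omega$. Then
$$\tilde\Lambda_k(Ul_\zeta)=e^{s\zeta}A_{kj}(s),\qquad A_{kj}(s)=\frac1{2\pi i}\int_{\tilde\Gamma_k-\zeta}e^{su}\Phi_{B_j}(u)\,\mathrm du.$$
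The last integral does not depend on $\zeta\in B_j$. Indeed, for two choices of $\zeta$ we can place the vertical sides on the same line. The contours then differ by the boundaries of two half-strips, on which $\Phi_{B_j}$ is analytic and $O(e^{\nu_0|\re u|})$ by Proposition \ref{withpetals}. If $B_j$ is outer, we can take $|\im\zeta|$ so large that the kernel is bounded and analytic inside the contour, and so $A_{kj}=0$.

By Lemma \ref{dense} and symmetry,
$$\tilde\Lambda_kU=\sum_jA_{kj}(s)\Lambda_j,\qquad \Lambda_jU^{-1}=\sum_k\tilde A_{jk}(s)\tilde\Lambda_k,$$
where the sums run over inner blocks. Hence the two domains have the same number of inner blocks, and
\begin{equation}\label{det}
\det A(s)\,\det\tilde A(s)=1.
\end{equation}

Put
$$r_{kj}=\sup\{\re a:B_j+a\subset\tilde B_k\},\qquad \tilde r_{jk}=\sup\{\re b:\tilde B_k+b\subset B_j\}.$$
These numbers lie in $[-\infty,\infty)$, and the finite ones are attained. By Corollary \ref{carrier}, $\Phi_{B_j}$ is analytic at every point inside $\tilde\Gamma_k-\zeta$ whose real part exceeds $r_{kj}$. Moving the vertical side, we get
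$$A_{kj}(s)=O(e^{rs})\quad(s\to\infty)\qquad\text{for every real }r>r_{kj},$$
and similarly for $\tilde A_{jk}$. Expand the determinants in \eqref{det}. Since not all terms can tend to zero, there are bijections $\sigma,\tau$ with $\sum_jr_{\sigma(j)j}+\sum_k\tilde r_{\tau(k)k}\geq0$. That is, there are $a_j,b_k\in\C$ with
\begin{equation}\label{incl}
B_j+a_j\subset\tilde B_{\sigma(j)},\qquad \tilde B_k+b_k\subset B_{\tau(k)},\qquad \re\Bigl(\sum_ja_j+\sum_kb_k\Bigr)\geq0.
\end{equation}

Composing these inclusions along a cycle of $\tau\sigma$ gives $B_j+c\subset B_j$, where $c$ is the sum of the translations used. An inner block has bounded heights and real parts bounded above, so $c$ is real and $c\leq0$. By \eqref{incl}, the sum of the numbers $c$ over all cycles is nonnegative. Hence every $c$ is zero, and all the inclusions in \eqref{incl} are equalities.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
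Assume (i). Suppose first that one of the domains has no dominant petal. Its lowest block then contains an upper half-plane, and by Claim \ref{outer} so does the lowest block of the other domain. Hence $B_0=K$ and $\tilde B_0=\tilde K$, and the domains are translates. If both domains have dominant petals, Claims \ref{outer} and \ref{inner} give $m=\tilde m$ and (a), while Lemmas \ref{same} and \ref{ahlfors} give (b). So (i) implies (iii).

Assume (iii). Either the semiflows are conjugate or Proposition \ref{construct} applies, for any $p$ and $\alpha$. So (ii) holds. Clearly (ii) implies (i).
\end{proof}

\begin{proof}[\textbf{Proof of Corollaries \ref{rigid} and \ref{shear}}]
If there is no dominant petal, only the first alternative in (iii) is possible. This proves Corollary \ref{rigid}.

Suppose that $P$ is the only widest petal. If the semigroups are similar, then $m=\tilde m=1$, and $a_0,a_1$ are real as in the proof of Proposition \ref{construct}. So $\tilde\Omega$ is a translate of some $\Omega_a$. Conversely, $P$ is the only widest petal of $\Omega_a$. Passing from $\Omega$ to $\Omega_a$ only shifts the bounded monotone function that gives the upper end of the cross-section. So $\theta_P$ changes by an integrable function, and (a) and (b) hold.

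If one block is a half-plane, all the $\Omega_a$ are translates of $\Omega$. Suppose that neither is. A conjugacy between two time-$t$ maps gives a conformal map $f:\Omega_a\to\Omega_b$ with $f(w+t)=f(w)+t$. By this identity $f$ extends to an automorphism of $S$ commuting with translation by $t$, so it is a real translation. It preserves $B_0$, so it is the identity. Then $B_1+a=B_1+b$, whence $a=b$.
\end{proof}

\section{Further remarks}\label{sec8}

Both rigidity and flexibility already occur for rational generators.

\begin{example}
We work on the upper half-plane. For $x_1<\dots<x_n$ and $b_1,\dots,b_n>0$, the function
$$h(z)=\sum_{j=1}^nb_j\log(z-x_j)$$
is a conformal map onto a strip with $n-1$ horizontal half-lines removed. It defines a hyperbolic semiflow with Denjoy--Wolff point $\infty$ and repelling fixed points $x_j$. The petals have widths $\pi b_1,\dots,\pi b_n$ from top to bottom. Each $\theta_P$ is constant near $-\infty$, so the dominant petals are exactly the widest ones. For fixed $(b_j)$, two such semiflows are conjugate only if their configurations $(x_j)$ differ by an increasing affine map.

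(1) Let all $b_j=1$. The semiflow is then determined by
$$Q(\varphi_t(z))=e^tQ(z),\qquad Q(z)=\prod_{j=1}^n(z-x_j).$$
The blocks are two half-planes and $n-1$ half-lines. By Theorem \ref{main}, all these semigroups with the same $n$ are similar, although their semiflows form an $(n-2)$-parameter family of conjugacy classes.

(2) Let $n=3$. If $(b_j)=(1,2,1)$, Corollary \ref{shear} shows that all configurations give similar semigroups. If $(b_j)=(2,1,1)$, it shows that two configurations give similar semigroups only when they are affinely equivalent. All these semiflows are analytic at their self-contact points and have the same spectral values. So by \cite{GZ} their generators have the same spectrum, essential spectrum and point spectrum on $A^p_0$. A single spectral picture is thus shared by a continuum of similarity classes.
\end{example}

The necessity part of Theorem \ref{main} uses the whole semigroup. An operator that intertwines only the time-one maps can involve multiplication by $e^{2\pi ih}$, and it need not have kernels of the kind studied in Section \ref{sec5}. This leaves the following question.

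\medskip
\noindent\textbf{Question 1.} For hyperbolic semiflows, does the similarity of $C_{\varphi_1}$ and $C_{\tilde\varphi_1}$ imply the similarity of the two semigroups?
\medskip

We have also used that $\Omega$ lies in a strip, both for the Gaussian kernels and for the finiteness of the number of blocks. For the weighted semigroups of \cite{GZ}, one expects the weight to affect which petals are dominant.

\medskip
\noindent\textbf{Question 2.} What is the similarity classification of parabolic composition semigroups, and of hyperbolic weighted composition semigroups?

\end{document}
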